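\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\bb}{\boldsymbol\beta}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fa}{\mathfrak a}
\newcommand{\eps}{\varepsilon}
\newcommand{\bir}{\dashrightarrow}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Aut}{Aut}
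\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}

\title[Abundance over the Albanese Torus]{Minimal Models and Abundance for Generalized K\"ahler Pairs over the Albanese Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a compact K\"ahler generalized klt pair of maximal Albanese dimension, with an arbitrary transcendental nef part, has a minimal model whose adjoint class is the sum of a semi-ample class and a nef class from the Albanese torus. For a non-uniruled variety of any Albanese dimension, such a model exists if and only if the very general Albanese fiber has a good minimal model. We also determine when the second summand can be removed.
\end{abstract}

\maketitle

\section{Introduction}

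Our aim is the following theorem on generalized klt (gklt) pairs, whose nef part may be any nef $(1,1)$-class. We write $a$ for the morphism to $A=\Alb(X)$ from $X$, or from any of its models.

\begin{theorem}\label{thm:main}
Let $(X,B+\bb)$ be a compact K\"ahler gklt pair of maximal Albanese dimension. Then it has a minimal model $X\bir X'$ such that
\begin{equation}\label{eq:main}
K_{X'}+B'+\bb_{X'}=f^*\omega+a^*\theta,
\end{equation}
where $f:X'\to Z$ is a contraction, $\omega$ is a K\"ahler class on $Z$, and $\theta$ is a nef class on $A$. In particular, this class contains a smooth semi-positive form. If $\bb$ is NQC, one can take $\theta=0$, so that $X'$ is a good minimal model.
\end{theorem}

Here NQC means that, on a resolution, $\bb$ is a non-negative real combination of classes of nef line bundles. Theorem \ref{thm:main} is a case of a criterion which holds in every Albanese dimension. The nef classes on $A$ are the semi-positive hermitian forms on $\fa=\Lie A$. For a pseudo-effective class $\alpha$ on $X$ we put
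\[
V(\alpha)=\bigcap\{\ker\theta\ :\ \theta\text{ is nef on }A,\ \alpha-a^*\theta\text{ is pseudo-effective}\}\subset\fa .
\]

\begin{theorem}\label{thm:general}
Let $(X,B+\bb)$ be a compact K\"ahler gklt pair and $\alpha=K_X+B+\bb_X$. Assume that $X$ is not uniruled, or that $K_X+B$ is $\R$-Cartier and pseudo-effective. The following are equivalent.
\begin{enumerate}
\item $(X,B+\bb)$ has a minimal model satisfying \eqref{eq:main}.
\item The pair induced on a very general fiber of the Stein factorization of $a$ has a good minimal model.
\end{enumerate}
When they hold, $(X,B+\bb)$ has a good minimal model if and only if $V(\alpha)$ is the Lie algebra of a subtorus of $A$. This is always so if $\bb$ is NQC.
\end{theorem}

The term $a^*\theta$, the gklt condition and the assumption in Theorem \ref{thm:general} are all needed; see Remark \ref{rmk:sharp}.

For $\bb=0$, Theorem \ref{thm:main} is due to Fujino \cite{Fuj15} in the projective case and to Das and Hacon \cite{DH22} in the K\"ahler case. Albanese fibers of positive dimension were treated in \cite{Lai11}, \cite{BC15} and \cite{Hua25}. For ordinary pairs these results are now contained in the existence of good minimal models in all dimensions \cite{OAI26a}, \cite{HW26}, \cite{HL26}. For generalized K\"ahler pairs, Hacon and Xie \cite{HX26} construct good minimal models when $\alpha$ or $B+\bb_X$ is big, and they conjecture that minimal models exist without bigness \cite[Conjecture 1.14]{HX26}. The generalized abundance conjecture of \cite{LP20} is proved in \cite{OAI26b} for projective pairs, and for log smooth K\"ahler pairs, when the nef part is a $\Q$-line bundle. Our theorems require neither bigness nor rationality. They do not settle the conjecture of Hacon and Xie when (2) fails.

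In Theorem \ref{thm:main} the mere existence of $X'$ follows from \cite{HX26} by Fujino's argument, because $A$ has no rational curves. The point is the formula \eqref{eq:main}. We show that $V(\alpha)$ lifts to vector fields generating a compact torus $T$, that $T$ acts holomorphically on the log canonical model $W$ over $A$, and that $Z=W/T$ has the required property. For Theorem \ref{thm:general} we must first construct $W$ from the models of the fibers. This is done in Theorem \ref{thm:fibers}, over an arbitrary base. From the minimal model program, Theorem \ref{thm:main} uses only \cite{DH22} and \cite{HX26}. Theorem \ref{thm:general} also uses the recent preprints quoted in Theorem \ref{thm:abundance}.

\section{Preliminaries}

Varieties are compact, reduced and irreducible, and manifolds are K\"ahler. Modifications are taken projective with smooth source. A \emph{contraction} is a surjective morphism of normal varieties with connected fibers. A subset of a variety is \emph{thick} if it lies in no countable union of proper analytic subsets.

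A \emph{class} is an element of the real Bott--Chern group $H^{1,1}_{\rm BC}$. It is \emph{semi-ample} if it is the pull-back of a K\"ahler class by a contraction. Sums of semi-ample classes are semi-ample. By rigidity, a class is semi-ample if its pull-back by a contraction is. Nefness and pseudo-effectivity can be tested after pull-back by a surjective morphism of K\"ahler varieties (see \cite[Lemma 2.38]{DHP24} for nefness). We write $\xi\preceq\alpha$ if $\alpha-\eps\xi$ is pseudo-effective for some $\eps>0$. Divisors have real coefficients, $D=D^+-D^-$ is the decomposition by signs, and $\sigma_D$ is a local equation, with $dd^c\log|\sigma_D|^2=[D]$.

\subsection{Zariski decompositions}
Let $\alpha=P(\alpha)+N(\alpha)$ be the divisorial Zariski decomposition of a pseudo-effective class on a manifold. We use the following facts; see \cite{Bou04} and \cite[Appendix A]{DHY23}.
\begin{enumerate}
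\item[(N1)] The coefficients of $N$ are homogeneous, subadditive and lower semicontinuous, and they vanish on nef classes. We have $N(E)\le E$ for $E\ge0$, and $N(\alpha-E)=N(\alpha)-E$ for $0\le E\le N(\alpha)$.
\item[(N2)] $P(\alpha)$ is \emph{modified nef}: for every K\"ahler form $\omega$ it contains a current $\ge-\omega$ with analytic singularities in codimension $\ge2$. Such a class is pseudo-effective on every prime divisor, and modified nef on a very general fiber of a contraction.
\item[(N3)] If $\mu:X\to Y$ is bimeromorphic, $Y$ is normal and $E\ge0$ is exceptional, then $N(\mu^*\alpha+E)=N(\mu^*\alpha)+E$. If $Y$ is smooth, then $\mu_*N(\mu^*\alpha)=N(\alpha)$, and $P(\mu^*\alpha)=\mu^*P(\alpha)$ whenever $P(\alpha)$ is nef.
\item[(N4)] If $\xi$ is nef and $\xi\preceq\alpha$, then $\xi\preceq P(\alpha)$, because $N(\alpha)\le N(\alpha-\eps\xi)$.
\end{enumerate}

\begin{definition}
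A class $\alpha$ is \emph{good} if $P(\mu^*\alpha)$ is semi-ample for some modification $\mu$. Let $f:X\to Z$ be a contraction from a manifold to a K\"ahler variety. A divisor $R\ge0$ is \emph{rigid over $Z$} if
\begin{enumerate}
\item[(a)] every prime divisor of $Z$ is the image of a prime divisor not contained in $\Supp R$, and
\item[(b)] $N(R|_F)=R|_F$ for the fibers $F$ over a thick subset of $Z$.
\end{enumerate}
\end{definition}

The next lemma is a K\"ahler form of results of Nakayama \cite[III.5]{Nak04}.

\begin{lemma}\label{lem:rigid}
Let $R$ be rigid over $Z$ and let $\gamma$ be a class on $Z$. If $G\le R$ and $f^*\gamma+G$ is modified nef, then $G\le0$. In particular, if $f^*\gamma+R$ is pseudo-effective, then $R\le N(f^*\gamma+R)$ and $\gamma$ is pseudo-effective.
\end{lemma}

\begin{proof}
For a very general $F$ as in (b), $G|_F$ is modified nef, so $R|_F=N(R|_F)\le(R-G)|_F$. Thus $G^+$ is vertical. Suppose $G^+\ne0$, and let $n=\dim X$ and $k=\dim f(\Supp G^+)$. By (a), $k\le n-2$. Let $\omega$ be a K\"ahler class on $X$ and $h$ the pull-back of one on $Z$, and put $\langle x,y\rangle=x\cdot y\cdot h^k\cdot\omega^{n-k-2}$. By the Hodge index theorem this form is negative semi-definite on $\omega^\perp$. We have $\langle G^+,h\rangle=0$ and
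\[
\langle G^+,G^+\rangle\ge\langle G,G^+\rangle=\langle f^*\gamma+G,G^+\rangle\ge0 .
\]
Choose $\lambda>0$ with $x=G^+-\lambda h\in\omega^\perp$. Then $\langle x,x\rangle\ge0$, so $x$ lies in the kernel of the form. Hence $\langle h,h\rangle=0$, that is, $k=\dim Z-1$. Let $D\subset f(\Supp G^+)$ be a prime divisor. By (a) and the connectedness of the fibers, there is a prime divisor $Q\not\subset\Supp G^+$ over $D$ such that $Q\cap\Supp G^+$ dominates $D$. Then $\langle x,Q\rangle=\langle G^+,Q\rangle>0$, a contradiction. For the last assertion take $G=R-N(f^*\gamma+R)$.
\end{proof}

\subsection{Generalized pairs}
We follow \cite{DHY23} and \cite{HX26}. A gklt pair $(X,B+\bb)$ with adjoint class $\alpha$ is given by a log resolution $\mu:Y\to X$, a nef class $\beta$ on $Y$ and an SNC divisor $B_Y$ with coefficients $<1$, such that $B=\mu_*B_Y\ge0$ and $K_Y+B_Y+\beta=\mu^*\alpha$. Then $X$ has rational singularities, so its Albanese map is a morphism. If $Y=X$, we call the pair \emph{log smooth} and write $(X,B+\beta)$. The letter $\alpha$ will denote its adjoint class.

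A \emph{minimal model} is a bimeromorphic map $X\bir X'$, extracting no divisors, to a strongly $\Q$-factorial K\"ahler gklt pair with nef adjoint class $\alpha'$. On a common resolution one requires $p^*\alpha=q^*\alpha'+F$, where $F\ge0$ is $q$-exceptional and contains every contracted divisor of $X$. The model is \emph{good} if $\alpha'$ is semi-ample. By (N3), $F=N(p^*\alpha)$.

\emph{Passing to a higher model} means replacing the pair by the log smooth pair $(Y,B_Y^++\eps\Ex(\mu)+\beta)$ with $0<\eps\ll1$. By (N3) and (N4) this affects neither the goodness of $\alpha$ nor $V(\alpha)$, and a minimal model of the new pair is one of the old pair.

\begin{theorem}[{\cite[Theorems 1.1, 1.3 and 1.5]{HX26}}]\label{thm:HX}
Let $(X,B+\bb)$ be a K\"ahler gklt pair of dimension $n$.
\begin{enumerate}
\item The cone $\overline{\rm NA}(X)$ is generated by its $\alpha$-non-negative part and by rational curves $C$ with $0<-\alpha\cdot C\le2n$. In particular, $\alpha$ is nef if it is non-negative on rational curves.
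\item If $\alpha$ is big, the pair has a good minimal model.
\item If $X$ is strongly $\Q$-factorial, $B+\bb_X$ is big and $\alpha$ is pseudo-effective, one can run an MMP with scaling of a K\"ahler class which ends with a good minimal model.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite{OAI26a}, \cite[Corollary 1.2]{HW26}, \cite[Theorem 1.1 and Lemma 3.1]{HL26}}]\label{thm:abundance}
Let $\Sigma$ be an SNC divisor on a manifold $X$. The boundaries $\Delta$ supported on $\Sigma$ with $K_X+\Delta$ pseudo-effective form a rational polytope. If such a $\Delta$ is rational and klt, then $(X,\Delta)$ has a minimal model on which the log canonical divisor is a semi-ample $\Q$-line bundle.
\end{theorem}

\begin{lemma}\label{lem:relative}
Let $(X,B+\beta)$ be log smooth, with $\beta$ big and $\alpha$ pseudo-effective. Let $p:X\to S$ be a contraction and $\omega_S$ a K\"ahler class of degree $>2\dim X$ on every curve. Then $(X,B+\beta+p^*\omega_S)$ has a good minimal model $X'$ on which $p$ is a morphism. On a common resolution, the positive part of $\alpha+p^*\omega_S$ is nef, and it restricts to the positive part of $\alpha$ on a general fiber over $S$.
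\end{lemma}

Volumes of curves are bounded below, so a large multiple of any K\"ahler class will do for $\omega_S$.

\begin{proof}
Run the MMP of Theorem \ref{thm:HX}(3), and suppose that $p$ is a morphism at some stage. The next extremal ray is $\alpha$-negative, so it is spanned by a curve $C$ with $\alpha\cdot C\ge-2\dim X$. Hence $p^*\omega_S\cdot C=0$ and the step is over $S$. The last assertion follows from (N3), since a divisor exceptional over $X'$ stays exceptional on a general fiber.
\end{proof}

The proof of the following lemma is that of \cite[Lemmas 2.5 and 4.1]{HL26}, adapted to generalized pairs.

\begin{lemma}\label{lem:model}
Let $(X,B+\beta)$ be log smooth with $P(\alpha)=g^*\omega_W$, where $g:X\to W$ is a contraction and $\omega_W$ is K\"ahler.
\begin{enumerate}
\item There is a minimal model $X'$ with a morphism $g':X'\to W$ and adjoint class $g'^*\omega_W$.
\item Let $\xi$ be nef and big. There are a modification $\mu$, a big semi-ample class $Q$ and $c>0$ such that for $0\le\eps\le1/c$
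\[
P(\mu^*(\alpha+\eps\xi))=\eps Q+(1-c\eps)\mu^*g^*\omega_W .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N=N(\alpha)$ and $M\gg0$; for (1) take any K\"ahler class $\xi$. By (N1),
\[
N(\alpha+Mg^*\omega_W)=N((1+M)\alpha-MN)=N .
\]
So for small $\eps_0>0$ the class $\zeta=\alpha+Mg^*\omega_W+\eps_0\xi$ has $\Supp N(\zeta)=\Supp N$. Lemma \ref{lem:relative} gives a good minimal model $X'$ for $\zeta$, over $W$, which contracts exactly the components of $N$. On a common resolution $(\mu,q)$ we have $\mu^*\alpha=q^*g'^*\omega_W+\mu^*N$ with $\mu^*N$ exceptional over $X'$. This proves (1).

Write $\mu^*\zeta=q^*\zeta'+F$. For $t\ge0$,
\[
\mu^*\big((1+M+t)\alpha+\eps_0\xi\big)=q^*(\zeta'+tg'^*\omega_W)+F+(M+t)\mu^*N .
\]
By (N3), (2) holds with $Q=q^*\zeta'/\eps_0$ and $c=(1+M)/\eps_0$.
\end{proof}

\begin{lemma}\label{lem:current}
On a manifold $Y$, let $D$ be a divisor, $\omega$ a K\"ahler form, and $\Theta$ a closed positive $(1,1)$-current whose local potentials $\varphi$ satisfy $e^{-\varphi}|\sigma_D|^{-2}\in L^1_{\rm loc}$. Then on some log resolution $\nu:Y'\to Y$,
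\[
\nu^*(K_Y+D+\{\Theta\}+\omega)=K_{Y'}+D'+\beta',
\]
where $\beta'$ is nef and big, $D'$ is SNC with coefficients $<1$, and $\nu_*D'\ge D$.
\end{lemma}

\begin{proof}
By \cite{Dem92}, the class of $\Theta$ contains a current $\Theta'\ge-\omega/2$ with analytic singularities which is less singular than $\Theta$. On a log resolution, $\nu^*(\Theta'+\omega/2)$ is the sum of a divisor $G\ge0$ and a positive current with bounded potentials, whose class is nef. Let $\beta'$ be this class plus $\nu^*\omega/2$, and let $D'=\nu^*D+G-K_{Y'/Y}$. Integrability gives the bound on the coefficients.
\end{proof}

\begin{lemma}\label{lem:open}
Let $(X,B+\beta)$ be log smooth with $\alpha$ pseudo-effective, and let $\omega_A$ be a K\"ahler class on $A=\Alb(X)$ such that $P(\alpha+a^*\omega_A)$ is semi-ample. Then there are a contraction $g:X\to W$ over $A$ and a nef class $\alpha_W$ on $W$ with the following properties.
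\begin{enumerate}
\item $g^*\alpha_W=P(\alpha)=P(\alpha+a^*\omega_A)-a^*\omega_A$, and $\alpha_W+a^*\omega_A$ is K\"ahler.
\item $(X,B+\beta)$ has a minimal model $X'$ with a morphism $g':X'\to W$ and adjoint class $g'^*\alpha_W$.
\item If $\xi\preceq\alpha_W$, then $\alpha_W-\eta\xi$ is nef for some $\eta>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\omega$ be K\"ahler on $X$ and $t\ge0$. A minimal model for $\alpha+\omega$ maps to $A$, so $N(\alpha+\omega+ta^*\omega_A)=N(\alpha+\omega)$ by (N3). Letting $\omega\to0$ gives $N(\alpha+ta^*\omega_A)=N(\alpha)$. Thus
\[
P(\alpha+2a^*\omega_A)=P(\alpha+a^*\omega_A)+a^*\omega_A=g^*\omega_W
\]
for a contraction $g$ over $A$ and a K\"ahler class $\omega_W$. Put $\alpha_W=\omega_W-2a^*\omega_A$. Let $X'$ be the model given by Lemma \ref{lem:model}(1) for $\alpha+2a^*\omega_A$. Removing $2a^*\omega_A$ from the nef part changes no discrepancy, so $(X',B'+\bb)$ is gklt with adjoint class $g'^*\alpha_W$.

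It suffices to show that, for $\zeta$ pseudo-effective on $W$, the class $\alpha_W+\delta\zeta$ is nef for $0<\delta\ll1$. Indeed, $\zeta=0$ then gives (1) and (2), and $\zeta=\alpha_W-\eps\xi$ gives (3).

Take a log resolution $\mu:Y\to X'$, a K\"ahler class $\omega'$ on $X'$ and $E\ge0$ with $\mu^*\omega'-E$ K\"ahler. Let $\varphi$ denote the local potentials of a positive current in $\mu^*g'^*\zeta$. Fix $\delta$ so small that $\omega_W+\delta\zeta$ is K\"ahler and $e^{-\delta\varphi}|\sigma_{B_Y+\eps E}|^{-2}\in L^1_{\rm loc}$ for all small $\eps$. This is possible by Skoda's integrability theorem and H\"older's inequality. Apply Lemma \ref{lem:current} with $D=B_Y+\eps E$ and the K\"ahler class $\eps(\mu^*\omega'-E)$. It shows that $g'^*(\alpha_W+\delta\zeta)+\eps\omega'$ is the adjoint class of a gklt pair on $X'$. This class is non-negative on rational curves, as they are contracted by $a$. It is therefore nef by Theorem \ref{thm:HX}(1). Let $\eps\to0$.
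\end{proof}

\subsection{Torus actions}\label{ss:torus}
Let $Y$ be a manifold with Albanese morphism $a:Y\to A$. Let $T$ be a compact torus acting on $Y$, such that the induced homomorphism $T\to A$ has finite kernel. We regard $\ft=\Lie T$ both as a space of vector fields and as a subspace of $\fa$. We regard real $(1,1)$-currents as hermitian forms.

By averaging, every class $\zeta$ has a $T$-invariant representative $\Theta$. It can be taken smooth, or positive if $\zeta$ is pseudo-effective. For $v\in\ft$, Cartan's formula shows that $\iota_{\bar v}\Theta$ is a closed $(1,0)$-current, hence a holomorphic $1$-form. So there is a sesquilinear form $h_\zeta$ on $\fa\times\ft$ with
\[
\Theta(w,v)=h_\zeta(da(w),v)\qquad(w\in T_Y,\ v\in\ft).
\]
It depends only on $\zeta$, since two invariant representatives differ by $dd^c$ of an invariant distribution. Its restriction to $\ft\times\ft$ is the pull-back of $\zeta$ by an orbit map $T\to Y$.

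Let $\zeta$ be pseudo-effective and put $\ker_T\zeta=\{v\in\ft:h_\zeta(v,v)=0\}$. By Cauchy--Schwarz, $h_\zeta(\cdot,v)=0$ for $v\in\ker_T\zeta$. In particular $h_D=0$ for an invariant prime divisor $D$, since $D$ misses a general orbit. Choose an $h_\zeta$-orthonormal basis $v_j$ of a complement of $\ker_T\zeta$ in $\ft$, and define
\[
\theta_\zeta=\sum_j|h_\zeta(\cdot,v_j)|^2 .
\]
This is a semi-positive form on $\fa$ which extends $h_\zeta$.

\begin{lemma}\label{lem:square}
\begin{enumerate}
\item $\theta_\zeta$ is the smallest semi-positive extension of $h_\zeta$, and $\zeta-a^*\theta_\zeta$ is pseudo-effective.
\item If $\omega$ is an invariant K\"ahler form, then $\omega^\flat=\omega-a^*\theta_\omega$ is semi-positive with kernel $\ft$ at every point.
\item If $\zeta$ is nef, so is $\zeta-a^*\theta_\zeta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a vector field $w$ put $w'=w-\sum_jh_\zeta(da(w),v_j)v_j$. Then $(\Theta-a^*\theta_\zeta)(w,w)=\Theta(w',w')$. This identity, and the same one for forms on $\fa$, give (1) and (2). For (3), the class $\zeta+\eps\omega-a^*\theta_{\zeta+\eps\omega}$ is nef by (2), and $\theta_{\zeta+\eps\omega}\le\theta_\zeta+\eps\theta_\omega$ by (1). Every limit of $\theta_{\zeta+\eps\omega}$ as $\eps\to0$ is thus a semi-positive extension of $h_\zeta$ bounded by $\theta_\zeta$, so it equals $\theta_\zeta$.
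\end{proof}

Let $(X,\Delta)$ be a K\"ahler klt pair with rational boundary and $0\ne u\in H^0(m(K_X+\Delta))$. The \emph{root cover} $\tilde X\to X$ is a $\mathbb Z/m$-equivariant resolution, possibly disconnected, of the cover on which $u$ has an $m$-th root $\sigma$. The measure $|u|^{2/m}$ has finite mass, so $\sigma$ is a holomorphic form of top degree on $\tilde X$. It is an eigenform for a character $\chi$.

When $K_X+\Delta\sim_\Q0$ and $X$ is projective, the next result goes back to \cite{Kaw85} and \cite{Amb05}. For related statements in positive Kodaira dimension see \cite{Chu24}, \cite{HWZ24} and \cite{Pie26}.

\begin{proposition}\label{pro:action}
Let $(X,\Delta)$ be a K\"ahler klt pair with $m(K_X+\Delta)\sim h^*H$, where $h:X\to Z$ is a contraction and $H$ is very ample. Then $T_0=\Aut^0(X,\Delta)$ is a compact torus, and $T_0\to A=\Alb(X)$ has finite kernel. If $K$ is its image, then $X\to A/K$ is constant on the general fibers of $h$.
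\end{proposition}

\begin{proof}
By \cite{Fjk78} and \cite{Lie78}, applied on a functorial resolution, $K$ is a subtorus and the kernel of $T_0\to A$ is a linear algebraic group acting meromorphically. The group $T_0$ preserves the finite measure
\[
\sup\Big\{|u|^{2/m}\ :\ u\in H^0(m(K_X+\Delta)),\ \int_X|u|^{2/m}=1\Big\}.
\]
If the kernel contained $\C$ or $\C^*$, the iterates of a suitable element would carry a general point towards a fixed point. This contradicts Poincar\'e recurrence. So the kernel is finite and $T_0$ is a compact torus.

Let $d$ be the dimension of a general fiber of $h$; we may assume $d>0$. Take the root cover of a section $h^*u_0\ne0$, with an invariant K\"ahler form $\tilde\omega$. Let $Z^\circ$ be a smooth dense Zariski open set over which $u_0\ne0$, the morphism $\tilde h:\tilde X\to Z$ is smooth and the fibers $X_z$ are normal. Put $X^\circ=h^{-1}(Z^\circ)$ and write $\sigma=\sigma_z\wedge dz$ in local coordinates on $Z^\circ$.

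Let $\eta\in H^0(A,\Omega^1_A)$. By hard Lefschetz there is a unique holomorphic $(d-1)$-form $\tau_\eta$ on $\tilde X_z$ with
\[
[\tilde\omega\wedge\tau_\eta]=[\bar\eta\wedge\sigma_z]\in H^{d,1}(\tilde X_z).
\]
It is a $\chi$-eigenform. It depends holomorphically on $z$, since cup product with $[\tilde\omega]\in H^1(\tilde X,\Omega^1)$ is an isomorphism of vector bundles $\tilde h_*\Omega^{d-1}_{\tilde X/Z}\to R^1\tilde h_*\Omega^d_{\tilde X/Z}$ over $Z^\circ$. So $\iota_{v_\eta}\sigma_z=\tau_\eta$ defines a vertical meromorphic vector field $v_\eta$ on $X^\circ$.

At a general point of a prime divisor $\{x_1=0\}\subset X^\circ$ of coefficient $b\in[0,1)$ in $\Delta$, the form $\sigma$ is a unit times $x_1^{-b}dx_1\wedge\dots\wedge dx_n$. Write $v_\eta=\sum v_i\partial_i$. As $\iota_{v_\eta}\sigma$ is holomorphic on the cover, $\ord v_1\ge b$, and $\ord v_i>b-1$ for $i\ge2$. Hence $v_\eta$ is holomorphic on $X^\circ$ and tangent to $\Delta$.

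For a second form $\eta'$, the function $\eta'(v_\eta)$ comes from a holomorphic function on $Z^\circ$. On $\tilde X_z$ we have $\eta'\wedge\tau_\eta=\eta'(v_\eta)\sigma_z$. Wedge this with $\bar\sigma_z$, integrate, and use the definition of $\tau_{\eta'}$. We obtain
\begin{equation}\label{eq:hermitian}
\eta'(v_\eta)\int_{\tilde X_z}|\sigma_z|^2=c\int_{\tilde X_z}\langle v_\eta,v_{\eta'}\rangle_{\tilde\omega}\,|\sigma_z|^2
\end{equation}
for a universal constant $c\ne0$. The matrix $c^{-1}\eta'(v_\eta)$ is hermitian and holomorphic in $z$, so it is constant. Therefore the mean value of $|v_\eta|^2$ on $X_z$, for a K\"ahler metric on $X$ and the measure $|\sigma_z|^2$, is bounded independently of $z$.

Let $u_1$ generate $H$ near any point of $Z$. By Fubini's theorem, $|v_\eta|^2$ is integrable for the finite measure $|h^*u_1|^{2/m}$. Since $\Delta\ge0$, the density of this measure is locally bounded away from zero on $X_{\rm reg}$. Thus $v_\eta$ is locally $L^2$, and it extends to $X_{\rm reg}$ and then to $X$. Its flow preserves the fibers of $h$, and hence also the components of $\Delta$ outside $X^\circ$. So $v_\eta\in\Lie T_0$.

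Now suppose that $\eta$ comes from $A/K$. Then $\eta(v_\eta)=0$, so $v_\eta=0$ by \eqref{eq:hermitian}, and $[\bar\eta\wedge\sigma_z]=0$. The $\chi$-eigensheaf of the direct image of $\omega_{\tilde X_z}$ is $\OO_{X_z}\sigma_z$, again because $0\le b<1$. By the Leray spectral sequence, multiplication by $\sigma_z$ embeds $H^1(X_z,\OO)$ in $H^1(\tilde X_z,\omega_{\tilde X_z})$. Hence $[\bar\eta]=0$ on $X_z$, and so $\eta$ vanishes on $\tilde X_z$.
\end{proof}

\section{Main Theorem}

We first pass from the fibers to the total space. For ordinary projective pairs, results of this kind go back to \cite{Lai11}. Step 3 below is a weak analytic version of the canonical bundle formula of \cite{FM00} and \cite{HP24}.

\begin{theorem}\label{thm:fibers}
Let $(X,B+\beta)$ be log smooth and let $0\le\Delta\le B$ be a $\Q$-divisor with $\kappa(X,K_X+\Delta)\ge0$. Let $p:X\to S$ be a contraction and $\omega_S$ a K\"ahler class with $p^*\omega_S\preceq\alpha$. If $\alpha|_{X_s}$ is good for all $s$ in a thick set $S^*\subset S$, then $\alpha$ is good.
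\end{theorem}

\begin{proof}
The hypotheses pass to higher models, with $\Delta$ replaced by the positive part of its crepant pull-back. We shrink $S^*$ freely, keeping it thick. We scale $\omega_S$ as in Lemma \ref{lem:relative}.

\medskip\noindent{\bf Step 1.} We glue the fibrations defined on the $X_s$.

\begin{claim}
On a higher model there are contractions $g:X\to W$ and $r:W\to S$, with $W$ a manifold and $p=r\circ g$, such that the following holds for $s\in S^*$. We have $P(\alpha|_{X_s})=g_s^*\omega_s$, where $\omega_s$ is K\"ahler and $g_s$ is a contraction with the same general fibers as $g|_{X_s}$.
\end{claim}

\begin{proof}
Let $\omega$ be K\"ahler on $X$. For $j\ge1$ let $P_j$ be the nef positive part of $\alpha+p^*\omega_S+\omega/j$ on a modification, given by Lemma \ref{lem:relative}. For $s\in S^*$, each $P_j$ restricts to the positive part of $(\alpha+\omega/j)|_{X_s}$. By Lemma \ref{lem:model}(2) on a higher model of $X_s$, the class $2P_{2j}-P_j$ restricts to the semi-ample positive part of $\alpha|_{X_s}$ for $j\ge j(s)$. Shrinking $S^*$, we can use a single $j$. So on a higher model there is a class $P$ with $P|_{X_s}=P(\alpha|_{X_s})=g_s^*\omega_s$ for all $s\in S^*$. We may assume that the general fibers of all the $g_s$ have the same dimension $e$. If $e=0$, take $W=X$.

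Let $e>0$, and let $\omega$ now be K\"ahler on the new model. The general fibers of the $g_s$ cover a thick subset of $X$. The cycle space of $X$ has countably many irreducible components, which are compact and bimeromorphic to K\"ahler manifolds (\cite{Lie78}, \cite{Var89}). So some component $\mathcal W$ contains such a fiber and parametrizes a covering family. Its general member $C$ is reduced and irreducible, and
\[
p^*\omega_S\cdot\omega^{e-1}\cdot C=P\cdot\omega^{e-1}\cdot C=0 .
\]
Thus $C$ lies in some $X_s$, and in a fiber of $g_s$ if $s\in S^*$. Hence at most one reduced irreducible member passes through each point of our thick subset. The universal family is therefore bimeromorphic to $X$. Resolving $\mathcal W$ and the maps $X\bir\mathcal W\bir S$ proves the claim.
\end{proof}

Choose $0\ne u\in H^0(m(K_X+\Delta))$ with zero divisor $mD_u$, and put $\Gamma=D_u+B-\Delta\ge0$. Then $\alpha=\Gamma+\beta$. Let $s\in S^*$, $N_s=N(\alpha|_{X_s})$, and let $F$ be a general fiber of $g_s$. By Lemma \ref{lem:model}(1), $N_s$ is contracted over the base of $g_s$, so $N(\alpha|_F)=N_s|_F$ by (N3). As $\beta$ is nef, $N_s|_F\le\Gamma|_F$. But the class $(\Gamma-N_s)|_F+\beta|_F$ is zero. Therefore
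\begin{equation}\label{eq:fiber}
\beta|_F=0,\qquad N(\Gamma|_F)=\Gamma|_F .
\end{equation}
These fibers lie over a thick subset of $W$.

\medskip\noindent{\bf Step 2.} We descend $\alpha$ to $W$. By Hironaka's flattening theorem, after modifying $W$ there is a normal variety $X_1$, bimeromorphic over $X$ and equidimensional over $W$. Let $\hat X$ be a resolution of $X_1$, with maps $\pi:\hat X\to X$ and $g:\hat X\to W$. Here and below we leave the general fibers of $g$ unchanged. A prime divisor whose image in $W$ has codimension $\ge2$ is exceptional over $X_1$, and so over $X$.

\begin{claim}
$\pi^*\beta=g^*\beta_W$ for a nef class $\beta_W$.
\end{claim}

\begin{proof}
We may assume $e>0$. Let $\Theta\in\pi^*\beta$ be a positive current, and let $\omega$, $\omega_W$ be K\"ahler forms on $\hat X$, $W$. By \eqref{eq:fiber}, $\Theta\wedge\omega^{e-1}\wedge g^*\omega_W^{\dim W}=0$. Over the regular values of $g$, the closed positive current $\Theta$ is thus annihilated by vertical vectors, so it is a pull-back. It is then the pull-back of $\Theta_W=g_*(\Theta\wedge\omega^e)/\int_F\omega^e$, which is closed and positive on all of $W$. By the support theorem, $\Theta-g^*\Theta_W$ is a vertical divisor $G$. So $\pi^*\beta=g^*\beta_W+G$.

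Change $\beta_W$ by a divisor so that, over each prime divisor of $W$, the least coefficient of $G$ is $0$. Then $G^+$ is rigid over $W$, and $G\le0$ by Lemma \ref{lem:rigid}. Thus $G$ is exceptional over $X_1$. Its class comes from $X_1$, so $G=0$ by the negativity lemma.
\end{proof}

For a prime divisor $D\subset W$ let
\[
c_D=\min\{\mult_Q(\pi^*\Gamma)/\mult_Q(g^*D)\ :\ g(Q)=D\},
\]
where $Q$ runs over prime divisors. Put
\[
\Gamma_W=\sum c_DD,\qquad\gamma=\Gamma_W+\beta_W,\qquad R=\pi^*\Gamma-g^*\Gamma_W .
\]
Then $\pi^*\alpha=g^*\gamma+R$. The divisor $R$ is the pull-back of an effective $\R$-Cartier divisor on $X_1$. It is rigid over $W$, by the choice of $c_D$ and \eqref{eq:fiber}. Likewise $R|_{\hat X_s}$ is rigid over $W_s=r^{-1}(s)$ for $s\in S^*$. Since $W_s$ is bimeromorphic to the base of $g_s$, we have $g^*\omega_W\preceq\pi^*\alpha$ on $\hat X_s$. Lemma \ref{lem:rigid}, applied on $\hat X$ and on $\hat X_s$, now gives
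\begin{equation}\label{eq:gamma}
r^*\omega_S\preceq\gamma,\qquad\gamma|_{W_s}\text{ is big for }s\in S^* .
\end{equation}

\medskip\noindent{\bf Step 3.} We write $\gamma$ as an adjoint class. The measure $\lambda=|u|^{2/m}$ has density comparable to $|\sigma_\Gamma|^2/|\sigma_B|^2$ on $X$. In local coordinates $w$ on $W$ write $g_*\lambda=e^{-\varphi}|dw|^2$, so that $\varphi$ is a weight on $-K_W$.

Let $\tilde X$ be a root cover of $u$ with a morphism $\tilde g:\tilde X\to W$. Over a dense Zariski open set $W^\circ$, the sheaf $(\tilde g_*\omega_{\tilde X/W})_\chi$ is a vector bundle compatible with base change. Its $L^2$ metric has semi-positive curvature, by Griffiths' theorem (see \cite{Ber09}). Its fiber at a point below $F$ consists of forms $\phi\,\sigma/dw$, where $\phi$ is meromorphic on $F$, and integrability forces the poles of $\phi$ to lie in $\Supp\Gamma|_F$. For $F$ as in \eqref{eq:fiber} such a $\phi$ is constant. So the bundle has rank one. The squared norm of $\sigma/dw$ is a constant times $e^{-\varphi}$. Hence $\varphi$ is plurisubharmonic on $W^\circ$, after shrinking $W^\circ$.

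Define $c'_D\ge c_D$ by the same minimum as $c_D$, taken over those $Q$ which are not $\pi$-exceptional. Suppose that it is attained at $Q$. Near a general point of $Q$, the map $g$ has the form $w_1=x_1^k$, $w_i=x_i$, and $\lambda$ has density at least a constant times $|x_1|^{2kc'_D}$. So near a general point of $D$,
\[
e^{-\varphi}\ge c|w_1|^{2c'_D+2/k-2}\ge c|w_1|^{2c'_D}
\]
for some $c>0$. For the finitely many $D$ over which every $Q$ is $\pi$-exceptional, the same computation gives this bound for a large $c'_D\ge c_D$, which we fix. Put $E=\sum(c'_D-c_D)D\ge0$. By construction,
\begin{equation}\label{eq:E}
\pi_*(R-g^*E)\ge0 .
\end{equation}

The weight $\psi=\varphi+\log|\sigma_{\Gamma_W+E}|^2$ is bounded above near the general point of every divisor. It therefore extends to a plurisubharmonic weight on $W$, and
\begin{equation}\label{eq:cbf}
\gamma=K_W-E+\{dd^c\psi\}+\beta_W .
\end{equation}
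Moreover, for any quasi-plurisubharmonic function $\varphi'$ on $W$,
\begin{equation}\label{eq:integrable}
e^{-\psi-\delta\varphi'}|\sigma_E|^2\in L^1_{\rm loc}\qquad(0\le\delta\ll1).
\end{equation}
Indeed, since $R\ge0$, its integral is bounded by a constant times the integral of $e^{-\delta\varphi'\circ g}\lambda/|\sigma_\Gamma|^2$. This is finite because $(X,B)$ is klt, by Skoda's theorem and H\"older's inequality on $\hat X$.

\medskip\noindent{\bf Step 4.} We show that $\gamma+E$ is big. Apply Lemma \ref{lem:current} to \eqref{eq:cbf} and $\omega_W/j$, and drop the negative part of the boundary. We get a log smooth pair with big nef part on a modification $\nu_j:W_j\to W$. Its adjoint class is
\[
\gamma_j=\nu_j^*(\gamma+\omega_W/j)+E_j,\qquad E_j\ge0,\quad\nu_{j*}E_j\le E .
\]
By Lemma \ref{lem:relative} we may assume that $Q_j=P(\gamma_j+r^*\omega_S)$ is nef and restricts to the positive part of $\gamma_j$ on a general fiber over $S$. Fix $s\in S^*$ general for all $j$. Then
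\begin{align*}
\vol(\gamma+E+\omega_W/j+2r^*\omega_S)&\ge(Q_j+r^*\omega_S)^{\dim W}\\
&\ge Q_j^{\dim W_s}\cdot(r^*\omega_S)^{\dim S}\ge\vol(\gamma|_{W_s})\int_S\omega_S^{\dim S}.
\end{align*}
The volume is continuous, and it is positive exactly on big classes \cite{Bou02}. By \eqref{eq:gamma}, $\gamma+E+2r^*\omega_S$ is big, and hence so is $\gamma+E$.

\medskip\noindent{\bf Step 5.} Write $\gamma+E$ as the sum of a K\"ahler form and a positive current. Add $\delta$ times this to \eqref{eq:cbf}, with $\delta>0$ as in \eqref{eq:integrable}. Lemma \ref{lem:current} then gives a log smooth pair on a modification $\nu:W'\to W$ with big adjoint class $(1+\delta)(\nu^*\gamma+E')$, where
\[
E'\ge0,\qquad\nu_*E'\le E,\qquad\Ex(\nu)\subset\Supp E'.
\]
By Theorem \ref{thm:HX}(2), after passing to a higher model,
\[
\nu^*\gamma+E'=f^*\omega_Z+N',
\]
where $f:W'\to Z$ is bimeromorphic, $\omega_Z$ is K\"ahler and $N'\ge0$ is $f$-exceptional. Modify $\hat X$ so that $g$ lifts to $g':\hat X\to W'$. Then
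\[
\pi^*\alpha=g'^*f^*\omega_Z+R',\qquad R'=R+g'^*(N'-E').
\]
By \eqref{eq:E}, $\pi_*R'\ge0$. As $-R'$ is $\pi$-nef, the negativity lemma gives $R'\ge0$. Since $R$ is rigid over $W$, this implies $\nu_*(N'-E')\ge0$, and the negativity lemma for $\nu$ gives $N'\ge E'$. So every $\nu$-exceptional divisor is $f$-exceptional, and therefore $R'$ is rigid over $Z$. By Lemma \ref{lem:rigid}, $R'=N(\pi^*\alpha)$. Thus $\alpha$ is good.
\end{proof}

The second ingredient shows that a nef class can only select invariant modifications in the directions along which it vanishes.

\begin{proposition}\label{pro:regular}
Let $T$ act on $Y$ as in \S\ref{ss:torus}. Let $\pi:X\to Y$ be a modification and $q:X\to X^c$ a bimeromorphic contraction morphism. Let $P$ be a nef class on $X$ with $P+a^*\omega_A=q^*\omega^c$, where $\omega_A$ and $\omega^c$ are K\"ahler. Assume that $\ker_T(\pi_*P)$ is not contained in the Lie algebra of a proper subtorus of $T$. Then $T$ acts holomorphically on $X^c$.
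\end{proposition}

\begin{proof}
We may assume $T\ne0$. As $X^c$ is normal, it suffices to show that the vector fields of $\ft$ have no pole along any prime divisor $D\subset X^c$. This is clear if $D$ is a divisor on an equivariant modification of $Y$.

Replace $Y$ by an equivariant modification over which the discrepancy of $D$ is minimal, and pull $P$ back to a model $X$ dominating it. The class $\pi_*P$ changes by pull-back and by invariant divisors, so $\ker_T(\pi_*P)$ is unchanged. View $D$ as a divisor on $X$, and suppose that $C=\pi(D)$ has codimension $k\ge2$. Let $n=\dim Y$.

By the negativity lemma, $\pi^*\pi_*P=P+E$ with $E\ge0$. A general fiber $D_y$ of $D\to C$ has dimension $k-1$. On it $P=q^*\omega^c$ and $q$ is generically finite, so $P^{k-1}\cdot D_y>0$. Hence $E\cdot P^{k-2}\cdot D_y<0$, and $b=\mult_DE>0$.

Let $0\ne v\in\ker_T(\pi_*P)$. A smooth invariant representative $\rho_0$ of $\pi_*P$ has $v$ in its kernel at every point. Let $\theta_v$ be a semi-positive form on $\fa$ with kernel $\C v$, and put $\rho_1=\omega^\flat+a^*\theta_v$. By Lemma \ref{lem:square}(2), $\rho_1$ is semi-positive with kernel $\C v$ at every point. The same is then true of $\rho=\rho_0+M\rho_1$ for $M\gg0$. The class $P'=P+M\pi^*\rho_1$ is nef, and $\pi^*\rho=P'+E$. Therefore
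\begin{align*}
0=\int_Y\rho^n&\ge(\pi^*\rho)^{n-k+1}\cdot P'^{k-1}\\
&\ge E\cdot P'^{k-1}\cdot(\pi^*\rho)^{n-k}\ge b\,(P^{k-1}\cdot D_y)\int_C\rho^{n-k}.
\end{align*}
So $\dim C>0$ and $\rho|_C$ is everywhere degenerate. This means that $v$ is tangent to $C$.

The stabilizer of $C$ is a closed complex subgroup of $T$ whose Lie algebra contains $\ker_T(\pi_*P)$, so it is $T$. A functorial resolution of the blow-up of $C$ is then equivariant, and it lowers the discrepancy of $D$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:general}]
If \eqref{eq:main} holds, then $\alpha$ is good on a general Albanese fiber, and Lemma \ref{lem:model}(1) gives condition (2) of Theorem \ref{thm:general}. From now on we assume (2), which is trivially true in maximal Albanese dimension.

\medskip\noindent{\bf Step 1.} We reduce to the case in which $(X,B+\beta)$ is log smooth and there is a $\Q$-divisor $0\le\Delta\le B$ such that $(X,\Delta)$ has a minimal model $(X^m,\Delta^m)$ with $K_{X^m}+\Delta^m$ a semi-ample $\Q$-line bundle.

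Pass to a higher model. In maximal Albanese dimension take $\Delta=0$ and use \cite[Theorem 1.1]{DH22}. If $X$ is not uniruled, then $K_X$ is pseudo-effective by \cite{Ou25}; take $\Delta=0$ and use Theorem \ref{thm:abundance}.

In the remaining case, $K_X+B$ is still pseudo-effective on the higher model, by the negativity lemma. By Theorem \ref{thm:abundance}, $B$ is a convex combination $\sum r_i\Delta_i$ of rational klt boundaries, with $r_i>0$ and $K_X+\Delta_i\sim_\Q D_i\ge0$. Take $c>1$ close to $1$, and rational $r_i'\le cr_i$ close to $r_i$ with sum $1$. For $\Delta=\sum r'_i\Delta_i$,
\[
c\alpha=K_X+\Delta+\sum(cr_i-r'_i)D_i+c\beta
\]
is the adjoint class of a gklt pair, which has the same minimal models as $(X,B+\beta)$. We replace our pair by a higher model of this one.

\medskip\noindent{\bf Step 2.} We construct the minimal model. Apply Theorem \ref{thm:fibers} to the nef part $\beta+a^*\omega_A$ and the Stein factorization of $a$. It shows that $\alpha+a^*\omega_A$ is good. (In maximal Albanese dimension this class is big, and Theorem \ref{thm:HX}(2) suffices.) Condition (2) will not be used again.

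Let $h$, $H$, $T_0$ and $K$ be as in Proposition \ref{pro:action} for $(X^m,\Delta^m)$, and let $Y\to X^m$ be a functorial resolution. Pass to a higher model with a morphism $\pi:X\to Y$ and with $P(\alpha+a^*\omega_A)$ semi-ample. Lemma \ref{lem:open} gives $g:X\to W$, the class $\alpha_W$, and a minimal model $X'$ with adjoint class $g'^*\alpha_W$. It remains to decompose $\alpha_W$.

A $\pi$-exceptional prime divisor is either exceptional over the model of Step 1, or contracted by the map from that model to $X^m$. Since $B\ge\Delta$ and $\beta$ is nef, it follows that
\begin{equation}\label{eq:dominate}
h^*H\preceq\alpha,\qquad D\preceq\alpha\ \text{ for every $\pi$-exceptional prime divisor }D .
\end{equation}
Put $V=\ker_{T_0}(\pi_*\alpha)$.

\begin{claim}\label{clm:V}
A nef class $\theta$ on $A$ satisfies $a^*\theta\preceq\alpha$ if and only if $V\subset\ker\theta$. In particular $V=V(\alpha)$.
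\end{claim}

\begin{proof}
If $a^*\theta\preceq\alpha$, then $a^*\theta\preceq\pi_*\alpha$ on $Y$, and so $V\subset\ker\theta$. For the converse, let $\theta_1=\theta_{\pi_*\alpha}$, formed with respect to $T_0$. By Lemma \ref{lem:square}(1) and \eqref{eq:dominate}, $a^*\theta_1\preceq\pi^*\pi_*\alpha\preceq\alpha$. Let $\theta_2$ be the pull-back of a K\"ahler class on $A/K$. By Proposition \ref{pro:action}, the map $X\to A/K$ factors meromorphically through $h$, so $a^*\theta_2\preceq h^*H\preceq\alpha$. Now $\ker(\theta_1+\theta_2)=\ker\theta_1\cap\Lie T_0=V$. Hence any nef $\theta$ with $V\subset\ker\theta$ is bounded by a multiple of $\theta_1+\theta_2$.
\end{proof}

\medskip\noindent{\bf Step 3.} Let $T\subset T_0$ be the smallest subtorus with $V\subset\ft$. We show that $T$ acts on $W$. From now on the constructions of \S\ref{ss:torus} refer to $T$.

The form $\omega^\flat+a^*\omega_A$ is K\"ahler on $Y$. Apply Lemma \ref{lem:model}(2) to $\alpha+a^*\omega_A$ and $\xi=\pi^*(\omega^\flat+a^*\omega_A)$, and fix $0<\eps<1/c$. On a higher model,
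\[
P\big(\alpha+\eps\pi^*\omega^\flat+(1+\eps)a^*\omega_A\big)=\eps Q+(1-c\eps)g^*(\alpha_W+a^*\omega_A).
\]
The right side equals $q^*\omega^c$, where $q:X\to X^c$ is bimeromorphic, $\omega^c$ is K\"ahler, and $g$ factors through a contraction $X^c\to W$. By Lemma \ref{lem:open}, the class
\[
P=P(\alpha+\eps\pi^*\omega^\flat)=q^*\omega^c-(1+\eps)a^*\omega_A
\]
is nef. The class $\pi_*\alpha+\eps\omega^\flat-\pi_*P$ is pseudo-effective and $h_{\omega^\flat}=0$, so $V\subset\ker_T(\pi_*P)$. By Proposition \ref{pro:regular}, $T$ acts on $X^c$. By Blanchard's lemma \cite{Bla56} it acts on $W$, compatibly with $W\to A$.

\medskip\noindent{\bf Step 4.} We prove \eqref{eq:main}. The stabilizers of $T$ on $W$ are finite. So the quotient $\varpi:W\to Z=W/T$ exists as a normal variety, and every orbit has a neighborhood $(T\times U)/G$, with $U$ a slice and $G$ finite \cite{Hol63}. The map $\varpi$ is proper and open, so $Z$ has a K\"ahler class $\omega_Z$ by \cite{Var89}.

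A functorial resolution of $W$ has Albanese torus $A$, and we apply \S\ref{ss:torus} to classes on $W$ by pulling them back to it. Put $\theta=\theta_{\alpha_W}$. By averaging, $\alpha_W-a^*\theta$ has an invariant representative $\rho$ with local potentials. Its form $h$ is zero, so $\ft$ lies in the kernel of $\rho$. On $T\times U$ the form $\rho$ is thus pulled back from $U$. After shrinking $U$, a $G$-invariant potential of $\rho|_U$ descends to a continuous function on $U/G\subset Z$. The differences of these functions are pluriharmonic, as $Z$ is normal (see \cite[Lemma 4.6.1]{BG13}). They define a class $\gamma$ on $Z$ with
\[
\alpha_W=\varpi^*\gamma+a^*\theta .
\]

\begin{claim}
$\gamma$ is K\"ahler.
\end{claim}

\begin{proof}
By Lemma \ref{lem:square}(1), the form $\theta'=\theta+\omega_A-\theta_{\alpha_W+a^*\omega_A}$ is semi-positive. Its kernel contains $\ft\supset V$, so $a^*\theta'\preceq\alpha_W$ by Claim \ref{clm:V} and (N4). For small $\eta>0$ the class $\alpha_W+a^*\omega_A-\eta\varpi^*\omega_Z$ is K\"ahler. Since $h_{\varpi^*\omega_Z}=0$, Lemma \ref{lem:square}(1) shows that
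\[
\alpha_W-a^*\theta+a^*\theta'-\eta\varpi^*\omega_Z
\]
is pseudo-effective. Hence $\varpi^*\omega_Z\preceq\alpha_W$. By Lemma \ref{lem:open}(3), $\alpha_W-\eta'\varpi^*\omega_Z$ is nef for some $\eta'>0$. Then $\varpi^*(\gamma-\eta'\omega_Z)$ is nef by Lemma \ref{lem:square}(3). So $\gamma-\eta'\omega_Z$ is nef and $\gamma$ is K\"ahler.
\end{proof}

Thus \eqref{eq:main} holds with $f=\varpi\circ g'$ and $\omega=\gamma$.

\medskip\noindent{\bf Step 5.} We decide when the model is good. Since $T_0\to A$ has finite kernel, $V$ is the Lie algebra of a subtorus of $A$ if and only if $V=\ft$. By Claim \ref{clm:V}, $V\subset\ker\theta$. By the same claim and (N4), $a^*\theta_V\preceq\alpha_W$ for a nef class $\theta_V$ with kernel $V$. These two facts give $\ker_T\alpha_W=V$.

If $V=\ft$, then $\theta=0$ and $X'$ is good. Conversely, suppose that a good minimal model exists. Then $P(\alpha)$ is semi-ample, and hence so are $\alpha_W$ and its pull-back to $T$ by an orbit map. The kernel of a semi-ample class on a torus is the Lie algebra of a subtorus. So $V=\ft$.

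Finally, let $\beta$ be NQC. Then $\pi_*\alpha=\sum c_i\zeta_i$, where $c_i>0$ and the $\zeta_i$ are rational pseudo-effective classes. So $V=\bigcap\ker_{T_0}\zeta_i$. Each $\ker_{T_0}\zeta_i$ is the kernel of a rational alternating form on $H_1(T_0,\R)$. Hence $V$ is the Lie algebra of a subtorus.
\end{proof}

\begin{corollary}
Let $(X,B+\bb)$ be a compact K\"ahler gklt pair with $X$ not uniruled. Assume that
\begin{enumerate}
\item $\alpha$ is big on a very general Albanese fiber, or
\item $\dim a(G)\ge\dim G-1$ for a general fiber $G$ of the Iitaka fibration of a resolution of $X$ (for instance, $\dim a(X)\ge\dim X-1$).
\end{enumerate}
Then there is a minimal model satisfying \eqref{eq:main}. If $\alpha$ is nef, then \eqref{eq:main} holds on $X$ itself, and $\alpha$ contains a smooth semi-positive form.
\end{corollary}

\begin{proof}
In case (1) use Theorems \ref{thm:HX}(2) and \ref{thm:general}. In case (2), let $p:X\to S$ be the Stein factorization of $(h,a)$ on a higher model, with $\Delta=0$. Then $p^*\omega_S\preceq\alpha+a^*\omega_A$. The general fibers of $p$ are curves or points, on which every pseudo-effective class is good. So $\alpha+a^*\omega_A$ is good by Theorem \ref{thm:fibers}, and the proof above applies. If $\alpha$ is nef, its pull-back to a common resolution equals that of the adjoint class of $X'$. Hence $\alpha-a^*\theta$ is semi-ample on $X$.
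\end{proof}

\begin{remark}\label{rmk:sharp}
(1) \emph{The term $a^*\theta$ is needed.} Let $X=E\times E$ for an elliptic curve $E$, let $B=0$, and let $\beta$ be the class of $|dz_1+\sqrt2\,dz_2|^2$. Then $V(\alpha)=\ker\beta$ is not tangent to a subtorus, so there is no good minimal model.

(2) \emph{The assumption in Theorem \ref{thm:general} is needed.} Let $S\to E$ be the ruled surface of the non-split extension of $\OO_E$ by $\OO_E$. Then $-K_S$ is nef, and the only closed positive current in this class is a divisor \cite[Example 1.7]{DPS94}. Take $B=0$ and $\beta=-2K_S$. The class $\alpha=-K_S$ is nef, and it is ample on the Albanese fibers. But \eqref{eq:main} would give a positive current with bounded potentials in $\alpha$.

(3) \emph{Theorem \ref{thm:main} fails for generalized log canonical threefolds.} Let $X_0\to S$ be the $\PP^1$-bundle obtained by blowing up the vertex of a projective cone over $S$, with exceptional section $S_0$. Map the cone finitely onto $\PP^3$. Let $A_3\to\PP^3$ be a finite map from an abelian threefold, composed with a general automorphism of $\PP^3$. A component $X$ of $X_0\times_{\PP^3}A_3$ is smooth, by Kleiman's transversality theorem, and it has maximal Albanese dimension. The preimage $B$ of $S_0$ is a disjoint union of copies of $S$, and it contains every rational curve of $X$. Let $\beta$ be the pull-back of $-2K_S$. Then $\alpha=K_X+B+\beta$ restricts to $-K_S$ on each copy. So $\alpha$ is nef, by the cone theorem for $(X,B)$, but it contains no positive current with bounded potentials.
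\end{remark}

\end{document}
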